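\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\def\XX{\mathfrak{X}}
\def\bb{\mathfrak{b}}
\def\OO{\mathscr{O}}
\def\DD{\mathscr{D}}
\def\BB{\mathscr{B}}
\def\JJ{\mathscr{J}}
\def\KK{\mathscr{K}}
\def\Fp{\mathbb{F}_{p}}
\def\Zp{\mathbb{Z}_{p}}

\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\Isoc}{Isoc}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rW}{W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{nothing}[theorem]{}

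\numberwithin{equation}{theorem}

\title{On the algebraization of formal $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Noetherian $\Fp$-algebra, complete with respect to an ideal, and let $X$ be a projective $A$-scheme. When the Frobenius of $A$ is finite, we prove that every crystal on the formal completion of $X$ becomes algebraizable after one Frobenius pullback, whatever the singularities of $X$. We deduce an analogue of Grothendieck's existence theorem for $F$-isocrystals, and we answer for these rings a question of D'Addezio \cite{DA26}. For $p\ge 5$, we also construct a regular ring of dimension two, with non-finite Frobenius, over which the existence theorem for $F$-isocrystals is false.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\begin{nothing}\label{intro setting}
Let $p$ be a prime number, $A$ a Noetherian $\Fp$-algebra which is complete for the topology defined by an ideal $I$, and $X$ a projective $A$-scheme. The case $X=\Spec(A)$ is already of interest. We put $X_{n}=X\otimes_{A}A/I^{n}$ and $\XX=\varinjlim X_{n}$.

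Grothendieck's existence theorem identifies coherent modules on $X$ and on $\XX$ (\cite{EGAIII} 5.1.4). For $X=\Spec(A)$, the corresponding statement for $p$-divisible groups is due to Messing and de Jong (\cite{Mes72} II 4.16, \cite{dJ95} 2.4.4). Crystals on formal schemes were used by de Jong in his work on Dieudonn\'e theory (\cite{dJ95} \S 2). The existence theorem does not apply to them, since they are modules over divided power envelopes, which in general are neither Noetherian nor $I$-adically complete. In recent work on monodromy groups over formal schemes, one therefore algebraizes the $p$-divisible group rather than its crystal (\cite{Gra26} \S 2.2).
\end{nothing}

\begin{nothing}\label{intro question}
For an $\Fp$-scheme $S$, let $\Crys(S)$ be the category of crystals of finite presentation on $S$ relative to $\Zp$, and $\Isoc(S)$ its isogeny category. Following D'Addezio (\cite{DA26} Appendix A), let $\Crys(\XX)$ be the category of compatible systems of objects of $\Crys(X_{n})$, and $\Isoc(\XX)$ its isogeny category. Restriction defines \textit{completion functors}
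\begin{displaymath}
c:\Crys(X)\to \Crys(\XX),\qquad c:\Isoc(X)\to \Isoc(\XX),
\end{displaymath}
which commute with the pullback $F^{*}$ by the absolute Frobenius. In \textit{loc.\ cit.}, D'Addezio proposes the study of $c$ for $X=\Spec(A)$. In particular, he asks whether an object $M$ of $\Isoc(\XX)$ with $F^{*}M\simeq M$ can fail to come from $X$.

Recall that $A$ is called \textit{$F$-finite} if its Frobenius endomorphism is finite. Our first result says that $c$ is then an equivalence up to one Frobenius pullback. It holds before inverting $p$, and it needs no hypothesis on the singularities of $X$ and no flatness hypothesis on the crystals.
\end{nothing}

\begin{theorem}[\ref{main crystals}]\label{intro crystals}
Suppose that $A$ is $F$-finite. Let $M$ be an object of $\Crys(\XX)$ and let $N,N'$ be objects of $\Crys(X)$.

\textnormal{(i)} The crystal $F^{*}M$ lies in the essential image of $c$.

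\textnormal{(ii)} For every $u:c(N)\to c(N')$, there is $v:F^{*}N\to F^{*}N'$ with $c(v)=F^{*}u$.

\textnormal{(iii)} If $v:N\to N'$ satisfies $c(v)=0$, then $F^{*}v=0$.
\end{theorem}

An \textit{$F$-isocrystal} is an isocrystal $M$ together with an isomorphism $F^{*}M\xrightarrow{\sim}M$.

\begin{coro}[\ref{main isocrystals}]\label{intro isocrystals}
Suppose that $A$ is $F$-finite. Every object $M$ of $\Isoc(\XX)$ with $F^{*}M\simeq M$ comes from $X$. Moreover, $c$ is an equivalence from the category of $F$-isocrystals on $X$ to that of $F$-isocrystals on $\XX$.
\end{coro}

The Frobenius pullback in \ref{intro crystals} cannot be omitted, even up to isogeny: $c$ is not essentially surjective for $A=\Fp[[t]]$ (\ref{not surjective}), and it need not be full when $A$ is singular (\ref{not full}).

\begin{nothing}
One might expect the $F$-finiteness in \ref{intro isocrystals} to be superfluous, as it is for $p$-divisible groups. Our second result shows that it is not.
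\end{nothing}

\begin{theorem}[\ref{counterexample}]\label{intro counterexample}
Suppose that $p\ge 5$. There exist a Dedekind domain $R$ over $\overline{\mathbb{F}}_{p}$ and an $F$-isocrystal of rank four on $\Spf(R[[t]])$, with constant slopes $0,1,1,2$, which is not the completion of an $F$-isocrystal on $\Spec(R[[t]])$.
\end{theorem}

We do not know whether the isocrystal underlying this example can be algebraized once its Frobenius structure is forgotten. Thus the question of \ref{intro question}, read literally, remains open for rings which are not $F$-finite. We also do not treat proper schemes which are not projective.

\begin{nothing}
The article is organized as follows.

Section \ref{Preliminary} collects standard facts on crystals and $p$-bases. In section \ref{factorization}, we show that modulo $p^{m}$ the Frobenius of the \v{C}ech--Alexander algebra of $X$ factors through a \textit{coherent} subalgebra. This is a form of the principle that Frobenius improves convergence, which goes back to Dwork (cf.\ \cite{Katz73} 3.1) and was brought into crystalline cohomology by Berthelot and Ogus \cite{BO83,Ogus84}. In section \ref{algebraization}, we apply Grothendieck's theorem to this subalgebra and obtain \ref{intro crystals} and \ref{intro isocrystals}.

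Section \ref{forms} contains a lemma on logarithmic forms over imperfect fields, and section \ref{example} proves \ref{intro counterexample}. The example is an iterated extension attached to four units, whose existence amounts to the vanishing of a sum of two symbols. We arrange that this sum vanishes modulo every power of $t$, but not in the discrete module of differentials. The formulas for the extension are those of the syntomic symbol map (cf.\ \cite{Kato87}). The role of $F$-finiteness may be compared with its role in the continuity theorem for algebraic $K$-theory of Clausen, Mathew and Morrow \cite{CMM}.
\end{nothing}

\section{Preliminary}\label{Preliminary}

\begin{nothing}\label{def crystals}
All PD-structures are compatible with the canonical one on $p\Zp$, and are denoted by $(\gamma_{k})_{k\ge 0}$. For an $\Fp$-scheme $S$ and $m\ge 1$, let $\Crys_{m}(S)$ be the category of crystals of finite presentation on the crystalline site of $S$ over $\mathbb{Z}/p^{m}$. Then $\Crys(S)$ is the $2$-limit of the $\Crys_{m}(S)$. In the situation of \ref{intro setting}, $\Crys(\XX)$ is therefore the $2$-limit of the categories $\Crys_{m}(\XX)=\varprojlim_{n}\Crys_{m}(X_{n})$.

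For a cosimplicial sheaf of rings $\mathscr{A}^{\bullet}$ on a topological space, we write $\Cart(\mathscr{A}^{\bullet})$ for the category of cosimplicial $\mathscr{A}^{\bullet}$-modules whose terms are of finite presentation and whose structure maps become isomorphisms after extension of scalars.
\end{nothing}

\begin{nothing}\label{p-bases}
We shall use the following results of Berthelot and Messing (\cite{BM90} \S\S 1.1--1.3). Let $P$ be an $\Fp$-algebra with a $p$-basis, possibly infinite. It has a $p$-adically complete $\Zp$-flat lifting $Q$. Let $(t_{i})$ be a lifting of the $p$-basis. The $p$-adically completed module of differentials $\widehat{\Omega}^{1}_{Q}$ is topologically free on the $dt_{i}$, and there is a lifting $\sigma$ of Frobenius with $\sigma(t_{i})=t_{i}^{p}$. Homomorphisms from $Q$ can be lifted along PD-thickenings of rings in which $p$ is nilpotent. Finally, $\Crys_{m}(\Spec(P))$ is equivalent to the category of $Q/p^{m}$-modules of finite presentation with an integrable quasi-nilpotent connection.

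A Noetherian $\Fp$-algebra $P$ is called \textit{Frobenius-smooth} if it has a finite $p$-basis Zariski locally. Its cotangent complex is then a projective module in degree zero. Hence $Q$ and a lifting $\sigma$ of Frobenius still exist, $Q$ is Noetherian, and the description of crystals remains valid. Regular $F$-finite rings are Frobenius-smooth \cite{KN80}. By a theorem of Gabber, every $F$-finite Noetherian $\Fp$-algebra is a quotient of a regular $F$-finite ring (\cite{Gab04} 13.6).
\end{nothing}

\begin{lemma}\label{powers}
Let $D$ be a ring killed by $p^{m}$ and $J$ a PD-ideal of $D$. If $a,b\in D$ are congruent modulo $J$, then $a^{p^{n}}=b^{p^{n}}$ for all $n\ge m$. In particular $x^{p^{m}}=0$ for all $x\in J$.
\end{lemma}
\begin{proof}
Put $x=a-b$. Then $a^{p^{n}}-b^{p^{n}}=\sum_{i\ge 1}\binom{p^{n}}{i}\,i!\,b^{p^{n}-i}\gamma_{i}(x)$, and $p^{n}$ divides $\binom{p^{n}}{i}\,i!$ for $i\ge 1$.
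\end{proof}

\section{A finite factorization of Frobenius}\label{factorization}

\begin{nothing}\label{setting}
In this section and the next, $A$, $I$ and $X$ are as in \ref{intro setting}, and $A$ is $F$-finite. We choose a surjection $P\to A$ with $P$ Frobenius-smooth, liftings $Q$ and $\sigma$ as in \ref{p-bases}, and a closed immersion $X\to \mathbb{P}^{d}_{A}$. We also choose $a_{1},\dots,a_{l}\in Q$ lifting generators of $I$, and we put
\begin{displaymath}
\bb_{n}=(a_{1}^{p^{n}},\dots,a_{l}^{p^{n}})\subset Q .
\end{displaymath}

Fix $m\ge 1$ and let $Y=\mathbb{P}^{d}_{Q/p^{m}}$. We extend $\sigma$ to $Y$ by raising the homogeneous coordinates to the $p$-th power. For $\nu\ge 0$, embed $X$ diagonally in the product $Y^{\nu+1}$ taken over $\mathbb{Z}/p^{m}$. Let $\OO^{\nu}$ be the restriction of the structure sheaf of $Y^{\nu+1}$ to the space $|X|$, $\JJ^{\nu}\subset \OO^{\nu}$ the ideal of $X$, $\DD^{\nu}$ its PD-envelope, and $\overline{\JJ}{}^{\nu}$ the kernel of $\DD^{\nu}\to \OO_{X}$. We regard $\DD^{\nu}$ as a quasi-coherent $\OO_{Y}$-algebra through the first projection. The endomorphism $\sigma$ acts on $Y^{\nu+1}$ as a lifting of the absolute Frobenius, and it induces a PD-endomorphism of the cosimplicial ring $\DD^{\bullet}$.

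By the lifting property in \ref{p-bases}, the PD-envelope of $X$ in $Y$ covers the final object of the crystalline topos of $X$ over $\mathbb{Z}/p^{m}$. Its self-products are the envelopes of $X$ in the $Y^{\nu+1}$. Evaluation is therefore an equivalence (cf.\ \cite{BO78} 6.6)
\begin{equation}\label{Cech}
\Crys_{m}(X)\xrightarrow{\sim}\Cart(\DD^{\bullet}),
\end{equation}
under which $F^{*}$ becomes extension of scalars along $\sigma$.

For $n\ge m$, lemma \ref{powers} shows that the images of $a_{i}^{p^{n}}$ in $\DD^{\nu}$ under the various projections coincide, and that $\sigma(a_{i}^{p^{n}})=a_{i}^{p^{n+1}}$. So $\bb_{n}\DD^{\bullet}$ is a cosimplicial ideal, stable under $\sigma$. We put
\begin{displaymath}
\Cart(\widehat{\DD}^{\bullet})=\varprojlim_{n\ge m}\Cart(\DD^{\bullet}/\bb_{n}\DD^{\bullet}).
\end{displaymath}
\end{nothing}

\begin{lemma}\label{formal Cech}
There is an equivalence $\Crys_{m}(\XX)\simeq\Cart(\widehat{\DD}^{\bullet})$ under which $F^{*}$ becomes extension of scalars along $\sigma$, and $c$ becomes reduction modulo the ideals $\bb_{n}$.
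\end{lemma}
\begin{proof}
Let $X_{(n)}$ be the closed subscheme of $X$ defined by $\bb_{n}$, and $\DD^{\bullet}_{n}$ the corresponding cosimplicial PD-envelope. The systems $(X_{(n)})$ and $(X_{n})$ are cofinal in each other. By \eqref{Cech} for $X_{(n)}$, we get $\Crys_{m}(\XX)\simeq\varprojlim\Cart(\DD_{n}^{\bullet})$. The canonical PD-morphism $\DD^{\bullet}\to\DD_{n}^{\bullet}$ commutes with $\sigma$, and it kills $\bb_{n+m}$ by \ref{powers}. It is enough to prove that the resulting morphism of pro-objects
\begin{equation}\label{pro iso}
(\DD^{\bullet}/\bb_{n}\DD^{\bullet})_{n}\to(\DD_{n}^{\bullet})_{n}
\end{equation}
is an isomorphism.

Let $\KK_{n}^{\nu}$ be the ideal of $\DD^{\nu}$ generated by $\bb_{n}$ and by the $\gamma_{k}(x)$, for $k\ge 1$ and $x$ a local section of $\bb_{n}\DD^{\nu}\cap\overline{\JJ}{}^{\nu}$. Its intersection with $\overline{\JJ}{}^{\nu}$ is generated by these $\gamma_{k}(x)$, so it is a sub-PD-ideal. Hence $\DD^{\nu}/\KK_{n}^{\nu}$ is a PD-thickening of $X_{(n)}$. We obtain PD-morphisms of $\OO^{\bullet}$-algebras
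\begin{displaymath}
\DD^{\bullet}_{n}\to\DD^{\bullet}/\KK_{n}^{\bullet},\qquad \DD^{\bullet}/\KK_{n+m}^{\bullet}\to\DD_{n}^{\bullet}.
\end{displaymath}
By the universal properties of $\DD^{\bullet}$ and $\DD_{n}^{\bullet}$, their composites are the transition maps. Thus $(\DD^{\bullet}/\KK_{n}^{\bullet})_{n}\to(\DD^{\bullet}_{n})_{n}$ is an isomorphism of pro-objects.

It remains to compare $\KK_{n}^{\bullet}$ with $\bb_{n}\DD^{\bullet}$. Let $\JJ$ be the ideal of $X$ in the Noetherian scheme $Y$. Given $n$, the Artin--Rees lemma provides $n'\ge n$ such that $\bb_{n'}\OO_{Y}\cap\JJ\subset\bb_{n}\JJ$. Now $\DD^{\nu}$ is the sum of $\overline{\JJ}{}^{\nu}$ and of the image of $\OO_{Y}$, and the preimage of $\overline{\JJ}{}^{\nu}$ in $\OO_{Y}$ is $\JJ$. Therefore
\begin{displaymath}
\bb_{n'}\DD^{\nu}\cap\overline{\JJ}{}^{\nu}\subset\bb_{n}\overline{\JJ}{}^{\nu}.
\end{displaymath}
The right hand side is stable under the $\gamma_{k}$ for $k\ge 1$. So $\bb_{n'}\DD^{\bullet}\subset\KK_{n'}^{\bullet}\subset\bb_{n}\DD^{\bullet}$, and \eqref{pro iso} is an isomorphism.
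\end{proof}

\begin{nothing}\label{def B}
Let $\BB^{\nu}\subset\DD^{\nu}$ be the subsheaf of rings generated by the image of $\OO^{\nu}$ and by the $\gamma_{p}(x)$, for $x$ a local section of $\JJ^{\nu}$. These form a cosimplicial subring $\BB^{\bullet}$ of $\DD^{\bullet}$. We denote the inclusion by $\iota$.
\end{nothing}

\begin{prop}\label{finite}
\textnormal{(i)} The $\OO_{Y}$-algebra $\BB^{\nu}$ is coherent.

\textnormal{(ii)} We have $\sigma(\DD^{\nu})\subset\BB^{\nu}$.
\end{prop}
\begin{proof}
(i) The assertion is local, so we may choose sections $t_{1},\dots,t_{h}$ of $\OO_{Y}$ lifting a $p$-basis of $\OO_{Y}/p$. As a sheaf of rings, $\OO_{Y}$ is generated by the $t_{i}$ and by the $p^{m}$-th powers: this is true modulo $p$, and $p$ is nilpotent. Let $q_{0},\dots,q_{\nu}:Y^{\nu+1}\to Y$ be the projections, and $\xi_{ij}\in\DD^{\nu}$ the image of $q_{j}^{*}t_{i}-q_{0}^{*}t_{i}$. By \ref{powers}, the $\xi_{ij}$ are nilpotent and the maps $q_{j}^{*}:\OO_{Y}\to\DD^{\nu}$ agree on $p^{m}$-th powers. It follows that the image of $\OO^{\nu}$ is $\OO_{Y}[\xi_{ij}]$. It also follows that the image of $\JJ^{\nu}$ is the ideal of this ring generated by a finite set $\Sigma$, consisting of the $\xi_{ij}$ and of generators of the ideal of $X$ in $Y$. The identities
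\begin{displaymath}
\gamma_{p}(ax)=a^{p}\gamma_{p}(x),\qquad
\gamma_{p}(x+x')=\gamma_{p}(x)+\gamma_{p}(x')+\sum_{i=1}^{p-1}\frac{x^{i}x'^{\,p-i}}{i!\,(p-i)!}
\end{displaymath}
show that $\BB^{\nu}$ is the $\OO_{Y}$-subalgebra of $\DD^{\nu}$ generated by the $x$ and the $\gamma_{p}(x)$ for $x\in\Sigma$. These finitely many sections are nilpotent by \ref{powers}. So $\BB^{\nu}$ is a submodule of finite type of a quasi-coherent module on a Noetherian scheme.

(ii) The ring $\DD^{\nu}$ is generated by the image of $\OO^{\nu}$, which is stable under $\sigma$, and by the $\gamma_{k}(x)$ for $x\in\JJ^{\nu}$. Locally we can write $\sigma(x)=x^{p}+p\delta$ with $\delta\in\OO^{\nu}$. In $\DD^{\nu}$ this reads $\sigma(x)=py$, where $y=(p-1)!\,\gamma_{p}(x)+\delta$ lies in $\BB^{\nu}$. Hence
\begin{displaymath}
\sigma(\gamma_{k}(x))=\gamma_{k}(py)=\frac{p^{k}}{k!}\,y^{k}\in\BB^{\nu},
\end{displaymath}
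because $p^{k}/k!\in\Zp$, also for $p=2$.
\end{proof}

\begin{nothing}\label{def tau}
By \ref{finite}(ii), $\sigma$ factors as
\begin{displaymath}
\DD^{\bullet}\xrightarrow{\ \tau\ }\BB^{\bullet}\xrightarrow{\ \iota\ }\DD^{\bullet}.
\end{displaymath}
As in \ref{setting}, $\bb_{n}\BB^{\bullet}$ is a cosimplicial ideal for $n\ge m$, and both $\tau$ and $\iota$ pass to the quotients by $\bb_{n}$. We put $\Cart(\widehat{\BB}^{\bullet})=\varprojlim\Cart(\BB^{\bullet}/\bb_{n}\BB^{\bullet})$. Note that we use the adic topology of $\BB^{\bullet}$ itself, and not the topology induced by that of $\DD^{\bullet}$.
\end{nothing}

\begin{coro}\label{GAGA B}
The completion functor $c_{\BB}:\Cart(\BB^{\bullet})\to\Cart(\widehat{\BB}^{\bullet})$ is an equivalence.
\end{coro}
\begin{proof}
Let $\mathfrak{a}$ be the kernel of $Q\to A$. By \ref{powers}, some power $\mathfrak{a}^{e}$ kills $\BB^{\nu}$. The Noetherian ring $Q/\mathfrak{a}^{e}$ is a successive extension of $A$-modules of finite type, so it is complete for the topology defined by the $\bb_{n}$. By \ref{finite}(i), $(|X|,\BB^{\nu})$ is a scheme finite over $Y$, hence proper over $Q/\mathfrak{a}^{e}$. By (\cite{EGAIII} 5.1.4), coherent $\BB^{\nu}$-modules are equivalent to compatible systems of coherent $\BB^{\nu}/\bb_{n}\BB^{\nu}$-modules. These equivalences commute with extension of scalars along the structure maps of $\BB^{\bullet}$, which proves the corollary.
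\end{proof}

\section{Algebraization of crystals and of $F$-isocrystals}\label{algebraization}

\begin{theorem}\label{main crystals}
Let $M$ be an object of $\Crys(\XX)$ and let $N,N'$ be objects of $\Crys(X)$.

\textnormal{(i)} The crystal $F^{*}M$ lies in the essential image of $c$.

\textnormal{(ii)} For every $u:c(N)\to c(N')$, there is $v:F^{*}N\to F^{*}N'$ with $c(v)=F^{*}u$.

\textnormal{(iii)} If $v:N\to N'$ satisfies $c(v)=0$, then $F^{*}v=0$.
\end{theorem}
\begin{proof}
We first work modulo $p^{m}$. Using \eqref{Cech}, \ref{formal Cech} and \ref{GAGA B}, we define
\begin{displaymath}
\Psi_{m}:\Crys_{m}(\XX)\xrightarrow{\ \tau^{*}\ }\Cart(\widehat{\BB}^{\bullet})\xrightarrow{\ c_{\BB}^{-1}\ }\Cart(\BB^{\bullet})\xrightarrow{\ \iota^{*}\ }\Crys_{m}(X).
\end{displaymath}
Completion commutes with $\tau^{*}$ and with $\iota^{*}$, and $\iota^{*}\tau^{*}=F^{*}$. This gives canonical isomorphisms
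\begin{equation}\label{two isos}
c\circ\Psi_{m}\simeq F^{*},\qquad \Psi_{m}\circ c\simeq F^{*}.
\end{equation}
They are compatible in the following sense. Given $u:c(N)\to c(N')$, the morphism $\tau^{*}u$ is the completion of a unique $w:\tau^{*}N\to\tau^{*}N'$. The second isomorphism identifies $\Psi_{m}(u)$ with $\iota^{*}w:F^{*}N\to F^{*}N'$, and $c(\iota^{*}w)=\iota^{*}\tau^{*}u=F^{*}u$.

Now let $m$ vary. Restriction from $\Crys_{m+1}$ to $\Crys_{m}$ is extension of scalars along the canonical map between the corresponding rings $\DD^{\bullet}$. This map respects the subrings $\BB^{\bullet}$ and commutes with $\tau$ and $\iota$. Hence the functors $\Psi_{m}$ and the isomorphisms \eqref{two isos} are compatible with restriction. They define a functor $\Psi:\Crys(\XX)\to\Crys(X)$ with the same properties. Assertion (i) follows from $c\Psi\simeq F^{*}$, assertion (ii) holds with $v=\Psi(u)$, and assertion (iii) follows from $\Psi c\simeq F^{*}$.
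\end{proof}

\begin{coro}\label{main isocrystals}
Every object $M$ of $\Isoc(\XX)$ with $F^{*}M\simeq M$ comes from $X$. The functor $c$ is an equivalence from the category of $F$-isocrystals on $X$ to that of $F$-isocrystals on $\XX$.
\end{coro}
\begin{proof}
After clearing denominators, the three assertions of \ref{main crystals} hold in the isogeny categories. The first claim follows from (i).

For an $F$-isocrystal $(N,\varphi)$ on $X$ or on $\XX$, the map $\varphi$ is a functorial isomorphism from $(F^{*}N,F^{*}\varphi)$ to $(N,\varphi)$. So on $F$-isocrystals $F^{*}$ is isomorphic to the identity, compatibly with $c$. Then $c$ is faithful by (iii).

Let $u:c(N,\varphi)\to c(N',\varphi')$ be a morphism, and choose $v$ as in (ii). The morphism $v\circ F^{*}\varphi-F^{*}\varphi'\circ F^{*}v$ is killed by $c$, hence by $F^{*}$. So $F^{*}v$ is a morphism of $F$-isocrystals, and its completion is $F^{2*}u$. Therefore $c$ is full.

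Finally let $(M,\varphi)$ be an $F$-isocrystal on $\XX$. We may assume that $M=c(N)$. By (ii), we have $F^{*}\varphi=c(v)$ and $F^{*}(\varphi^{-1})=c(w)$ for suitable $v$ and $w$. By (iii), $F^{*}v$ and $F^{*}w$ are inverse to each other. So $(F^{2*}N,F^{*}v)$ is an $F$-isocrystal on $X$, and its completion is $F^{2*}(M,\varphi)\simeq(M,\varphi)$.
\end{proof}

When $X=\Spec(A)$ is Frobenius-smooth, the functor $c$ itself is easy to describe (cf.\ \cite{dJ95} \S 2.2). We shall need this description in section \ref{example}.

\begin{prop}\label{smooth case}
Suppose that $A$ is Frobenius-smooth and that $X=\Spec(A)$, and take $P=A$. Then $\Crys(\XX)$ is equivalent to the category of $Q$-modules of finite type with an integrable connection which is quasi-nilpotent modulo $p^{m}Q+\bb_{n}$ for all $n\ge m$. The functor $c$ is fully faithful, and its essential image consists of the connections which are quasi-nilpotent modulo $p$.
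\end{prop}
\begin{proof}
An object of $\Cart(\DD^{\bullet}/\bb_{n}\DD^{\bullet})$ is an object of $\Cart(\DD^{\bullet})$ killed by $\bb_{n}$. By \eqref{Cech} and \ref{p-bases}, this is a $Q$-module of finite type killed by $p^{m}Q+\bb_{n}$, with an integrable quasi-nilpotent connection. The ring $Q$ is Noetherian and complete for these ideals, and $\widehat{\Omega}^{1}_{Q}$ is projective of finite type. We conclude by \ref{formal Cech}, passing to the limit.
\end{proof}

\begin{example}\label{not surjective}
Let $A=\Fp[[t]]$, $I=(t)$ and $Q=\Zp[[t]]$. Modulo $p$, the connection $d+t^{p}dt$ on $Q$ has $p$-curvature $t^{p^{2}}$ on $\partial/\partial t$. This is $t$-adically nilpotent but not nilpotent. By \ref{smooth case}, it defines an object of $\Crys(\XX)$ which does not come from $X$. Any isogenous object gives the same connection over the discrete valuation ring $Q_{(p)}$, after dividing by torsion. So the associated isocrystal does not come from $X$ either.
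\end{example}

\begin{example}\label{not full}
Let $e\ge 2$ be prime to $p$, $A=\Fp[[t]][x]/(x^{e})$, $I=(t)$ and $P=\Fp[[t]][x]$. Consider the free $\Zp[[t]]$-module on the $x^{a}\gamma_{k}(x^{e})$, for $0\le a<e$ and $k\ge 0$. Its $p$-adic completion $D$ is the completed PD-envelope of $X=\Spec(A)$. By \ref{formal Cech}, its $(p,t)$-adic completion $\widehat{D}\supset D$ plays the same role for $\XX$. For $j\ge 1$, write $p^{j}=ek_{j}+a_{j}$ with $0<a_{j}<e$, and put
\begin{displaymath}
f=\sum_{j\ge 1}t^{p^{j}}x^{a_{j}}\gamma_{k_{j}}(x^{e})\in\widehat{D}.
\end{displaymath}
Then $f\notin D[\frac{1}{p}]$. The differential of the $j$-th term is divisible by $p^{j}$, so $df$ has coefficients in $D$. The formulas $\nabla e_{0}=0$ and $\nabla e_{1}=e_{0}\otimes df$ define a crystal $N$ on $X$. The horizontal section $e_{1}-fe_{0}$ is a morphism from the unit object to $c(N)$, and no nonzero multiple of it comes from $X$. So $c:\Isoc(X)\to\Isoc(\XX)$ is not full.
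\end{example}

\section{Logarithmic forms over imperfect fields}\label{forms}

\begin{nothing}\label{def psi}
Let $E$ be a field of characteristic $p$, $C$ a Cohen ring of $E$, $(t_{i})$ a lifting of a $p$-basis, and $\sigma$ the lifting of Frobenius with $\sigma(t_{i})=t_{i}^{p}$. On $\widehat{\Omega}^{q}_{C}$ we put $\sigma_{q}=p^{-q}\sigma^{*}$. We call a form \textit{rationally exact} if it is exact in $\widehat{\Omega}_{C}^{\bullet}[\frac{1}{p}]$.

Over $\sigma(C)$, the module $\widehat{\Omega}^{q}_{C}$ is topologically free on the forms $t^{\alpha}\dlog t_{J}$. Here $0\le\alpha_{i}<p$, almost all $\alpha_{i}$ vanish, and $J$ is a set of $q$ indices. We define a continuous additive endomorphism $\psi$ by
\begin{displaymath}
\psi(\sigma(a)\,t^{\alpha}\dlog t_{J})=
\begin{cases} a\dlog t_{J}&\text{if }\alpha=0,\\ 0&\text{if }\alpha\neq 0.\end{cases}
\end{displaymath}
The differential preserves the decomposition according to $\alpha$, and $d\sigma(a)=p\,\sigma_{1}(da)$. Hence
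\begin{equation}\label{psi d}
\psi\circ\sigma_{q}=\id,\qquad \psi\circ d=p\,d\circ\psi .
\end{equation}
In particular $\psi$ induces the Cartier operator on closed forms of $\Omega^{\bullet}_{E}$. Recall that this operator fixes products of forms $\dlog u$, and that a closed $1$-form fixed by it equals $\dlog u$ for some $u\in E^{\times}$ (\cite{GS} \S 9.2).
\end{nothing}

\begin{lemma}\label{log forms}
\textnormal{(i)} If $\varpi\in\widehat{\Omega}_{C}^{q}$ is rationally exact and $\psi\varpi\equiv\varpi$ modulo $p$, then $\varpi\equiv 0$ modulo $p$.

\textnormal{(ii)} Let $E'/E$ be a field extension with $E\cap E'^{p}=E^{p}$, and $C\to C'$ a lifting of it to Cohen rings. Let $\omega\in\widehat{\Omega}^{1}_{C}[\frac{1}{p}]$ be a closed form such that $\sigma_{1}\omega-\omega$ is rationally exact. If $\omega$ becomes rationally exact over $C'$, then it is rationally exact.
\end{lemma}
\begin{proof}
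(i) Write $p^{a}\varpi=d\theta$ with $\theta$ integral. By \eqref{psi d}, $\psi^{a+1}\varpi=p\,d\psi^{a+1}\theta$. So $\varpi\equiv\psi^{a+1}\varpi\equiv 0$ modulo $p$.

(ii) Let $Z$ be the group of closed forms $\omega\in\widehat{\Omega}^{1}_{C}$ which satisfy $\sigma_{1}\omega-\omega\in dC$ and become rationally exact over $C'$. We must show that $Z\subset dC$. By completeness, it is enough to show that $Z\subset pZ+dC$.

Let $\omega\in Z$ and $\sigma_{1}\omega-\omega=da$. Applying $\psi$, we find $\psi\omega\equiv\omega$ modulo $p$. So $\omega$ reduces to $\dlog u$ for some $u\in E^{\times}$. By (i) for $C'$, the form $\dlog u$ vanishes in $\Omega^{1}_{E'}$. Thus $u\in E\cap E'^{p}=E^{p}$, and $\omega=p\omega'$ for some $\omega'$. Then $da\equiv 0$ modulo $p$, so $a=\sigma(b)+pa'$ with $b,a'\in C$. The form $\omega''=\omega'-db$ satisfies $\sigma_{1}\omega''-\omega''=d(a'+b)$. It therefore lies in $Z$, and $\omega=p\omega''+d(pb)$.
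\end{proof}

\section{A formal $F$-isocrystal which is not algebraizable}\label{example}

\begin{nothing}\label{def R}
In this section, $p\ge 5$ and $k=\overline{\mathbb{F}}_{p}$. We choose distinct elements $c_{1},c_{2},\dots$ of $k^{\times}$ and we put
\begin{displaymath}
K=k(y)(z_{1},z_{2},\dots),\qquad z_{j}^{2}=y-c_{j}.
\end{displaymath}
This field is separable algebraic over $k(y)$, so $y$ is a $p$-basis of $K$. For each $j$, we choose a valuation $v_{j}$ of $K$ above the place $y=c_{j}$, with $v_{j}(z_{j})=1$. Its value group is $\mathbb{Z}$, because for $i\neq j$ the element $z_{i}$ is the square root of a $v_{j}$-unit. A nonzero element of $K$ is a $v_{j}$-unit for almost all $j$. Hence
\begin{displaymath}
R=\{a\in K\mid v_{j}(a)\ge 0\text{ for all }j\}
\end{displaymath}
is a Krull domain. It has transcendence degree one over $k$, so it has dimension one and is a Dedekind domain. It contains $y^{\pm 1}$ and all the $z_{j}$.

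We put $A=R[[t]]$, $I=(t)$ and $X=\Spec(A)$. The ring $A$ is Noetherian and regular of dimension two. We also put $x_{1}=y$ and $x_{2}=1+t$.

Let $L$ be the set of $f\in K((t))$ such that, for almost all $j$, all coefficients of $f$ are $v_{j}$-integral. The leading coefficient of a nonzero series is a $v_{j}$-unit for almost all $j$. So $L$ is a subfield of $L'=K((t))$, and it contains $A$ and $K$.
\end{nothing}

\begin{lemma}\label{Eisenstein}
The field $L$ is algebraically closed in $L'$.
\end{lemma}
\begin{proof}
This is Eisenstein's argument. Let $f\in L'$ be algebraic over $L$. If $f^{p}\in L$, then $f\in L$. So we may assume that $f$ is a simple root of some $\Pi\in L[T]$. Write $f=f_{0}+t^{n}g$, with $f_{0}\in K[t^{\pm 1}]$ and $g\in tK[[t]]$. For large $n$, the $t$-adic order of $\Pi'(f_{0})$ equals that of $\Pi'(f)$. Dividing the equation $\Pi(f_{0}+t^{n}g)=0$ by $t^{n}\Pi'(f_{0})$, we get for large $n$ a relation
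\begin{displaymath}
g=b_{0}+b_{2}g^{2}+\dots+b_{s}g^{s},\qquad b_{i}\in L\cap tK[[t]].
\end{displaymath}
Solving it by iteration expresses $g$ as a power series in the $b_{i}$ with integer coefficients. Hence $g\in L$.
\end{proof}

\begin{nothing}\label{local setting}
Fix $j$, and write $z=z_{j}$. Let $S$ be the $p$-adic completion of $\rW(k)[z,y^{-1}]$, where now $y=[c_{j}]+z^{2}$, and let $B=S[[t]]$. Then $B/p=k[z,y^{-1}][[t]]$ is a subring of $A$, with $p$-basis $(z,t)$. Let $\sigma$ be the lifting of Frobenius to $B$ with $\sigma(z)=z^{p}$ and $\sigma(t)=t^{p}$, and put $\sigma_{q}=p^{-q}\sigma^{*}$ as before. We again denote by $x_{1},x_{2}$ the units $y$ and $1+t$ of $B$.

The formula $\ell(u)=p^{-1}\log(\sigma(u)/u^{p})$ defines a homomorphism $\ell:B^{\times}\to B$. It satisfies
\begin{equation}\label{ell}
d\ell(u)=\sigma_{1}\dlog u-\dlog u,\qquad \ell(1+b)\equiv -b \bmod t^{2n}\quad(b\in t^{n}B,\ n\ge 1).
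\end{equation}
For the congruence, note that $\ell(1+b)=p^{-1}\log(1+\sigma(b))-\log(1+b)$ in $S[\frac{1}{p}][[t]]$. We define a homomorphism $\vartheta:B^{\times}\times B^{\times}\to\widehat{\Omega}^{1}_{B}$ by
\begin{displaymath}
\vartheta(u_{1},u_{2})=\sum_{i=1,2}\bigl(\ell(u_{i})\dlog x_{i}-\ell(x_{i})\,\sigma_{1}\dlog u_{i}\bigr).
\end{displaymath}
\end{nothing}

\begin{lemma}\label{units}
For every integer $r\ge 3$, there exist $u_{1},u_{2}\in B^{\times}$ and $g\in t^{r}B$ such that
\begin{displaymath}
\vartheta(u_{1},u_{2})=dg,\qquad u_{1}\equiv 1\bmod t^{r},\qquad u_{2}\equiv 1-rz^{3}t^{r-1}\bmod t^{r}.
\end{displaymath}
\end{lemma}
\begin{proof}
Put $\Fil^{n}=t^{n}B\,dz+t^{n-1}B\,dt$, so that $\sigma_{1}(\Fil^{n})\subset\Fil^{pn}$. For $n\ge 3$ and $a,b,h\in S$, we deduce from \eqref{ell} that, modulo $\Fil^{n+1}$,
\begin{equation}\label{leading}
\vartheta(1+at^{n},1+bt^{n-1})-d(ht^{n})\equiv-\Bigl(\frac{2za}{y}+\frac{dh}{dz}\Bigr)t^{n}dz-(b+nh)\,t^{n-1}dt .
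\end{equation}
Since $S=\rW(k)+zS$ and $2/y$ is a unit, every class in $\Fil^{n}/\Fil^{n+1}$ has this form, even with $h\in\rW(k)z$.

For $n=r$, we take $(a_{r},b_{r},h_{r})=(-\frac{3}{2}yz,\,-rz^{3},\,z^{3})$, which makes the right hand side of \eqref{leading} vanish. For $n>r$, we choose $(a_{n},b_{n},h_{n})$ successively, so as to cancel the error in $\Fil^{n}/\Fil^{n+1}$ left by the previous steps. Then
\begin{displaymath}
u_{1}=\prod_{n\ge r}(1+a_{n}t^{n}),\qquad u_{2}=\prod_{n\ge r}(1+b_{n}t^{n-1}),\qquad g=\sum_{n\ge r}h_{n}t^{n}
\end{displaymath}
have the required properties.
\end{proof}

\begin{nothing}\label{local crystal}
Keep the notation of \ref{units}, and put $f=g+\sum_{i}\ell(u_{i})\ell(x_{i})\in t^{r-1}B$. By \eqref{ell},
\begin{equation}\label{df}
df=\sum_{i}\bigl(\ell(u_{i})\,\sigma_{1}\dlog x_{i}-\ell(x_{i})\dlog u_{i}\bigr).
\end{equation}
Differentiating, we find that $\sum_{i}\dlog u_{i}\wedge\dlog x_{i}$ is fixed by $\sigma_{2}$. But $\sigma_{2}$ strictly increases the $t$-adic order on $\widehat{\Omega}_{B}^{2}=B\,dz\wedge dt$. Therefore
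\begin{equation}\label{flat}
\sum_{i}\dlog u_{i}\wedge\dlog x_{i}=0 .
\end{equation}

On the free $B$-module with basis $e_{0},\dots,e_{3}$, we define a connection $\nabla$ and a $\sigma$-linear map $\varphi$ by the following formulas, where $i\in\{1,2\}$:
\begin{equation}\label{formulas}
\begin{aligned}
\nabla e_{0}&=0, & \varphi(e_{0})&=e_{0},\\
\nabla e_{i}&=e_{0}\otimes\dlog u_{i}, & \varphi(e_{i})&=p\,(e_{i}+\ell(u_{i})e_{0}),\\
\nabla e_{3}&=\textstyle\sum_{i}e_{i}\otimes\dlog x_{i},\qquad & \varphi(e_{3})&=p^{2}\bigl(e_{3}+\textstyle\sum_{i}\ell(x_{i})e_{i}+fe_{0}\bigr).
\end{aligned}
\end{equation}
The connection is integrable by \eqref{flat}. It is unipotent, hence quasi-nilpotent. The relation $\nabla\circ\varphi=(\varphi\otimes\sigma^{*})\circ\nabla$ follows from \eqref{ell} and \eqref{df}. So \eqref{formulas} defines an $F$-crystal on $\Spec(B/p)$.

Its quotient by $Be_{0}$ does not depend on our choices. Indeed, let $G$ be the $F$-crystal on $\Spec(k[x_{1}^{\pm 1},x_{2}^{\pm 1}])$ given, for the lifting of Frobenius $x_{i}\mapsto x_{i}^{p}$, by
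\begin{displaymath}
\nabla e_{i}=0,\quad \nabla e_{3}=\textstyle\sum_{i}e_{i}\otimes\dlog x_{i},\quad\varphi(e_{i})=pe_{i},\quad\varphi(e_{3})=p^{2}e_{3}.
\end{displaymath}
By Taylor's formula, replacing this lifting by $\sigma$ adds $p\sum_{i}\log(\sigma(x_{i})/x_{i}^{p})e_{i}$ to $\varphi(e_{3})$. So the quotient is the pullback of $G$.
\end{nothing}

\begin{nothing}\label{def M}
We now let $j$ vary. Choose integers $r_{j}\ge 3$, prime to $p$ and tending to infinity. Apply \ref{units} and \ref{local crystal} with $r=r_{j}$, and denote the resulting ring and units by $B_{j}$ and $u_{1,j},u_{2,j}$. Pulling back to $X$, we get extensions of locally free $F$-crystals
\begin{displaymath}
0\to\OO\to E_{j}\to G\to 0 .
\end{displaymath}

Fix $n,m\ge 1$. By \ref{powers}, $t^{np^{m}}$ vanishes in the PD-envelope of $(p,t^{n})$ in $B_{j}/p^{m}$. The forms $\dlog u_{i,j}$ and the functions $\ell(u_{i,j})$ and $f$ are divisible by $t^{r_{j}-2}$. So if $r_{j}-2\ge np^{m}$, the span of $e_{1},e_{2},e_{3}$ splits the extension $E_{j}$ in $\Crys_{m}(X_{n})$, compatibly with $\varphi$. These splittings are compatible with restriction in $n$ and $m$.

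It follows that the Baer sum $E_{1}+\dots+E_{J}$, restricted to $\Crys_{m}(X_{n})$, is canonically independent of $J$ for $J$ large. As $n$ and $m$ vary, these sums define an extension
\begin{displaymath}
0\to\OO\to M\to G\to 0
\end{displaymath}
in $\Crys(\XX)$, with a morphism $\varphi:F^{*}M\to M$. The determinant of $\varphi$ is $p^{4}$, so its adjugate is an inverse up to $p^{4}$. Thus $(M,\varphi)$ is an $F$-isocrystal on $\XX$, with slopes $0,1,1,2$.
\end{nothing}

\begin{theorem}\label{counterexample}
The $F$-isocrystal $(M,\varphi)$ is not the completion of an $F$-isocrystal on $X$.
\end{theorem}
\begin{proof}
We first describe $M$ over $K[[t]]$, which has the finite $p$-basis $(y,t)$. Let $C_{K}$ be a Cohen ring of $K$, and lift $y$ to $C_{K}$. By Hensel's lemma, each $z_{j}$ lifts to a square root of $y-[c_{j}]$. This gives homomorphisms $B_{j}\to C_{K}[[t]]$, and we put
\begin{displaymath}
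U_{i}=\prod_{j\ge 1}u_{i,j}\in C_{K}[[t]]^{\times}\qquad(i=1,2).
\end{displaymath}
The reduction $\overline{U}_{i}$ modulo $p$ lies in $A^{\times}$. Under \ref{smooth case}, the pullback of $M$ to $\Spf(K[[t]])$ is the free module with the connection \eqref{formulas}, with $u_{i}$ replaced by $U_{i}$. This connection is unipotent. So by \ref{smooth case}, it comes from an $F$-isocrystal $M'$ on $\Spec(K[[t]])$, unique up to isomorphism.

Suppose that $(M,\varphi)$ is the completion of an $F$-isocrystal $N$ on $X$. Then $N$ pulls back to $M'$. Let $N_{L}$ be the pullback of $N$ to the field $L$ of \ref{def R}. It becomes isomorphic to $M'$ over $L'$. Let $C$ be a Cohen ring of $L$, with $\sigma$ as in \ref{def psi}. Let $C'$ be the $p$-adic completion of $C_{K}[[t]]_{(p)}$, and $C\to C'$ a lifting of $L\subset L'$. We regard $N_{L}$ as a $C[\frac{1}{p}]$-vector space with a connection and a Frobenius structure.

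This space has an increasing slope filtration (\cite{Ked10} 14.4.15; cf.\ \cite{Katz79} \S 2). The filtration is horizontal, because the second fundamental form of each step commutes with Frobenius and has a target of larger slopes. After dividing $\varphi$ by a power of $p$, the graded pieces correspond to $p$-adic representations of the absolute Galois group of $L$ (\cite{Fon90} A1.2). These representations become trivial over $L'$. By \ref{Eisenstein}, the absolute Galois group of $L'$ surjects onto that of $L$, so they are trivial. Moreover, the Frobenius-fixed vectors of the twisted graded pieces are horizontal, since $\sigma^{*}$ is divisible by $p$ on $1$-forms.

Hence $N_{L}$ has a basis $e_{0},\dots,e_{3}$, adapted to the filtration, which induces over $L'$ the standard basis of the graded object of $M'$. In this basis,
\begin{displaymath}
\nabla e_{0}=0,\qquad\nabla e_{i}=e_{0}\otimes\omega_{i},\qquad\nabla e_{3}=\sum_{i}e_{i}\otimes\eta_{i}+e_{0}\otimes\theta .
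\end{displaymath}
By integrability, the $\omega_{i}$ and $\eta_{i}$ are closed, and $\sum_{i}\omega_{i}\wedge\eta_{i}=-d\theta$. By compatibility with Frobenius, $\sigma_{1}\omega_{i}-\omega_{i}$ and $\sigma_{1}\eta_{i}-\eta_{i}$ are rationally exact. Over $C'$, our basis differs from that of $M'$ by a unipotent matrix. So $\omega_{i}-\dlog U_{i}$ and $\eta_{i}-\dlog x_{i}$ are rationally exact over $C'$.

Choose liftings $\widetilde{U}_{i},\widetilde{x}_{i}\in C^{\times}$ of $\overline{U}_{i},x_{i}\in L^{\times}$. The logarithmic differentials of two liftings of the same unit differ by an exact form, and $\sigma_{1}\dlog u-\dlog u$ is exact for every unit $u$. By \ref{Eisenstein}, we can apply \ref{log forms}(ii) to $\omega_{i}-\dlog\widetilde{U}_{i}$ and to $\eta_{i}-\dlog\widetilde{x}_{i}$. These forms are therefore rationally exact over $C$. It follows that $\sum_{i}\dlog\widetilde{U}_{i}\wedge\dlog\widetilde{x}_{i}$ is rationally exact. By \ref{log forms}(i),
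\begin{equation}\label{symbol}
\dlog\overline{U}_{1}\wedge\dlog y+\dlog\overline{U}_{2}\wedge\dlog(1+t)=0\qquad\text{in }\Omega^{2}_{L}.
\end{equation}

We show that \eqref{symbol} is impossible. Multiplying it by $dy$, we get $d\overline{U}_{2}\wedge dt\wedge dy=0$ in $\Omega_{L}^{3}$. The elements $y$ and $t$ are $p$-independent in $L'$, hence in $L$. So $\overline{U}_{2}\in L^{p}(y,t)$. Let $\partial$ be the derivation $\partial/\partial y$ of $K$, acting on the coefficients of series in $L'$. It preserves the subfield $L^{p}(y,t)$ of $L$. Therefore $L$ contains
\begin{displaymath}
\lambda=\partial\Bigl(\frac{\partial\overline{U}_{2}}{\overline{U}_{2}}\Bigr)=\sum_{j\ge 1}\lambda_{j},\qquad\text{where }\lambda_{j}=\partial\Bigl(\frac{\partial\overline{u}_{2,j}}{\overline{u}_{2,j}}\Bigr).
\end{displaymath}
We have $\partial z_{j}=1/(2z_{j})$. For $i\neq j$, the coefficients of $\lambda_{i}$ lie in $k[y^{\pm 1},z_{i}^{\pm 1}]$, so they are $v_{j}$-integral. On the other hand, \ref{units} gives
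\begin{displaymath}
\lambda_{j}\equiv-r_{j}\,\partial^{2}(z_{j}^{3})\,t^{r_{j}-1}=-\frac{3r_{j}}{4z_{j}}\,t^{r_{j}-1}\bmod t^{r_{j}} .
\end{displaymath}
Since $p$ does not divide $3r_{j}$, the coefficient of $t^{r_{j}-1}$ in $\lambda$ has valuation $-1$ at $v_{j}$. This holds for every $j$, which contradicts $\lambda\in L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM90} P.~Berthelot, W.~Messing, \textit{Th\'eorie de Dieudonn\'e cristalline III}, The Grothendieck Festschrift I, Progr. Math. 86, Birkh\"auser (1990), 173--247.

\bibitem{BO78} P.~Berthelot, A.~Ogus, \textit{Notes on crystalline cohomology}, Princeton University Press (1978).

\bibitem{BO83} P.~Berthelot, A.~Ogus, \textit{$F$-isocrystals and de Rham cohomology I}, Invent. Math. 72 (1983), 159--199.

\bibitem{CMM} D.~Clausen, A.~Mathew, M.~Morrow, \textit{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021), 411--473.

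\bibitem{DA26} M.~D'Addezio, \textit{Crystals and the parabolicity conjecture}, arXiv:2610.15521 (2026).

\bibitem{dJ95} A.~J.~de Jong, \textit{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995), 5--96.

\bibitem{Fon90} J.-M.~Fontaine, \textit{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser (1990), 249--309.

\bibitem{Gab04} O.~Gabber, \textit{Notes on some $t$-structures}, Geometric aspects of Dwork theory II, de Gruyter (2004), 711--734.

\bibitem{GS} P.~Gille, T.~Szamuely, \textit{Central simple algebras and Galois cohomology}, Cambridge University Press (2006).

\bibitem{Gra26} L.~Grammatica, \textit{Monodromy of Tate-linear varieties}, arXiv:2610.13827 (2026).

\bibitem{EGAIII} A.~Grothendieck, J.~Dieudonn\'e, \textit{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

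\bibitem{Kato87} K.~Kato, \textit{On $p$-adic vanishing cycles (application of ideas of Fontaine--Messing)}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 207--251.

\bibitem{Katz73} N.~Katz, \textit{Travaux de Dwork}, S\'eminaire Bourbaki, exp.~409, Lecture Notes in Math. 317 (1973), 167--200.

\bibitem{Katz79} N.~Katz, \textit{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979), 113--163.

\bibitem{Ked10} K.~S.~Kedlaya, \textit{$p$-adic differential equations}, Cambridge University Press (2010).

\bibitem{KN80} T.~Kimura, H.~Niitsuma, \textit{Regular local ring of characteristic $p$ and $p$-basis}, J. Math. Soc. Japan 32 (1980), 363--371.

\bibitem{Mes72} W.~Messing, \textit{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. 264, Springer (1972).

\bibitem{Ogus84} A.~Ogus, \textit{$F$-isocrystals and de Rham cohomology II: convergent isocrystals}, Duke Math. J. 51 (1984), 765--850.

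\end{thebibliography}

\end{document}
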